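\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{HYPOTHESIS}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
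\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sgl}{\mathrm{Sgl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\brkt}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$p$-adic $L$-functions for $P$-ordinary families]{A short construction of $p$-adic $L$-functions for $P$-ordinary families on unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marcil's theorem attaching a $p$-adic $L$-function to a $P$-ordinary Hida family on a unitary group. As in the original, the result is conditional on Hida theory and a Gorenstein hypothesis. We define the Siegel section at $p$ by prescribing its Fourier coefficients. One Gauss decomposition and the projection to a Jacquet module turn its zeta integral into a Godement--Jacquet integral. Congruences are checked at CM points, and cuspidality is deduced from the case of very ramified Hecke characters.
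\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Eischen, Harris, Li and Skinner \cite{EHLS} constructed $p$-adic $L$-functions for ordinary families on unitary groups by the doubling method, following the plan of \cite{HLS}. In \cite{Mar24}, Marcil extended this to families that are ordinary only for a parabolic subgroup $P$, assuming the expected properties of $P$-ordinary Hida theory. His idea, which we keep, is to replace the nebentypus by a type for the Levi subgroup of $P$. His local calculation first appeared in \cite{Mar23}. He has since returned to the Hida theory in \cite{Mar26a} and to the Eisenstein measure in \cite{Mar26b}.

In \cite{Mar23,Mar24,Mar26b}, as in \cite{EHLS}, the section at $p$ is an integral of a Schwartz function on $n\times 2n$ matrices. Its Fourier coefficients must be computed, and its zeta integral is an integral in eight matrix variables against explicit vectors in induced representations. We shorten the proof in three ways.

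First, we define the section on the big cell as the Fourier transform of the coefficients we want. On the doubling orbit, the big cell coordinates are just the Gauss coordinates on $\GL_n$.

Second, we treat an anti-ordinary vector as a linear form on a Jacquet module. The unipotent variables then drop out of the zeta integral, and no explicit vectors are needed.

Third, we show directly that the ordinary part of the restricted Eisenstein series is a classical cusp form. Holomorphy comes from one commutation relation. Cuspidality is easy for very ramified characters, and the congruences give it for the others. This step uses no density or classicality conjecture, no holomorphic differential operators, and no assumption that the weight is very regular or the maximal ideal non-Eisenstein.

\subsubsection*{Structure of this paper.}
Part \ref{part:1} fixes notation and lists the standard geometric facts that we quote. Part \ref{part:2} describes ordinary vectors and states the hypotheses. Part \ref{part:3} carries out the three steps above. Part \ref{part:4} deduces the theorem by duality.

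\subsubsection*{Main result.}
We prove the following theorem of \cite[Section 12.3]{Mar24}. The precise statement is Theorem \ref{thm:main}.

\begin{theorem*}
Let $\pi$ be an anti-holomorphic $P$-anti-ordinary cuspidal representation and let $\TT$ be the Hecke algebra of its family. Assume Hypotheses \ref{hyp:sc}, \ref{hyp:hida} and \ref{hyp:mult}. Each pair of test vectors $\varphi,\varphi^\flat$ determines a unique $\LL\in R[[X_p]]\wh\otimes\TT$ whose value at every critical pair $(\chi,\pi')$, with $\pi'$ a classical point of weight $\kappa'$, is
\[
c(\pi',\chi)\,\Omega_{\pi',\chi}(\varphi,\varphi^\flat)\,
L_p\big(\tfrac{k-n+1}{2},\pi',\chi\big)\,
L_\infty\big(\tfrac{k-n+1}{2},\chi,\kappa'\big)\,I_S\,
\frac{L^S(\frac{k-n+1}{2},\pi',\chi)}{P_{\pi',\chi}}\,.
\]
\end{theorem*}

\subsubsection*{Additional comments.}
Our hypotheses are the parts of those of \cite{Mar24} that the proof uses. We do not prove the Hida-theoretic conjectures. Some points are implicit in \cite{Mar24}, and we fix them as follows.
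\begin{enumerate}[label=(\alph*)]
\item The coefficient ring is $R=\OO_{\CC_p}$. The formula concerns critical pairs with $k\ge n$, as in \cite[Sections 10.4, 12.1]{Mar24}.
\item Different weights are compared through $p$-adic modular forms, and multiplicity one is assumed at each classical point.
\item The twist by $\chi\circ\det$ in $\Omega_{\pi',\chi}$ requires a choice of period for $\chi$. Ours is \eqref{eq:period chi}. The additive characters in $L_p$ are specified in \eqref{eq:Lp}.
\item The factor $I_S$ is a constant volume, as in the introduction of \cite{Mar24}. The abelian Euler factors at $S$ written in \cite[Section 10.3]{Mar24} are omitted, both from $I_S$ and from the normalization of the Eisenstein series.
\end{enumerate}

Several ideas are borrowed. Big cell sections with prescribed Fourier transform are used by Liu \cite{Liu20} for symplectic groups and by Wan \cite{Wan15} for unitary groups. The closest model for Section \ref{sec:zeta} is the work of Liu and Rosso \cite{LR20}, who use Jacquet modules to treat $P$-ordinary Siegel modular forms with one-dimensional types. The appeal to Godement--Jacquet and the Gorenstein formalism come from \cite{EHLS}. Eischen \cite{Eis14} already allows arbitrary locally constant functions on $\GL_n$ in her Eisenstein measure. The proof of Proposition \ref{prop:jacquet} is Hida's slope argument \cite{Hid98}, as adapted in \cite[Section 6]{Mar24}. The slope argument in Proposition \ref{prop:hol} is familiar from the work of Hida and of Urban \cite{Urb14}. For a different approach to the cuspidality of pullbacks, see \cite{PSS}.

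\part{$P$-ordinary forms on unitary groups.}\label{part:1}

\section{Notation and conventions.}

\subsection{Unitary groups.}
Let $\KK/\KK^+$ be a CM extension. Let $p$ be unramified in $\KK$, with every place of $\KK^+$ above $p$ split in $\KK$. We identify $\CC$ with $\CC_p$ and put $R=\OO_{\CC_p}$. Choose a set $\Sigma_p$ of places $w$ of $\KK$, one above each $p$-adic place of $\KK^+$. Let $\Sigma$ be the CM type of embeddings $\sigma$ inducing them.

Let $V$ be a Hermitian space of dimension $n$ with a lattice that is self-dual at $p$. Let $U$ be its unitary group and $G$ its group of rational similitudes, both over $\QQ$ and acting on row vectors. The signature $(a,b)$ at $\sigma$ is assumed to depend only on the place $w$ that $\sigma$ induces. We have
\[
G(\QQ_p)=\QQ_p^\times\times\prod_{w\in\Sigma_p}\GL_n(\KK_w),\qquad
G(\CC)=\CC^\times\times\prod_{\sigma\in\Sigma}\GL_n(\CC).
\]
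Matrix formulas are written for one $w$ or one $\sigma$, and the product over all of them is understood.

Let $Q=MN_Q\subset U_{/\ZZ_p}$ be the block upper triangular subgroup of type $(a,b)$. Let $P=LN\subset Q$ be any block upper triangular subgroup, and put $N'=N\cap M$. Up to the order of the basis, these are the subgroups $P$ of \cite{Mar24}. A bar denotes the opposite subgroup. We write $H_0=H(\ZZ_p)$, and $H(p^r)$ for its principal congruence subgroup. For $r\ge1$ put
\[
I_r^0=N_0L_0\ol N(p^r),\qquad I_r=N_0L(p^r)\ol N(p^r).
\]
The groups $U_0$, $M_0$ and $L_0$ each have volume one, and we set
\begin{equation}\label{eq:vP}
v_P=\vol(N_0L_0\ol N_0)=\vol(I_r^0)^2/\vol(I_r^0\cap\ol I{}_r^0).
\end{equation}
Fix a neat tame level $K^p$ and an integer $\mathfrak f$ prime to $p$. Let $S$ be the set of primes $\ne p$ that divide $\mathfrak f$ or at which $K^p$ is not hyperspecial.

\subsection{Weights.}
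We choose the coordinates on $G(\CC)$ so that the maximal compact subgroup $K_\infty\subset U(\RR)$ has complexification $M(\CC)$, with raising operators $\p^+=\Lie N_Q(\CC)$ and lowering operators $\p^-=\Lie\ol N_Q(\CC)$. An automorphic form is \emph{holomorphic} if $\p^-$ kills it.

For a highest weight $\kappa=(\kappa_1,\dots,\kappa_n)$ of $M(\CC)$, let $W_\kappa$ be the irreducible representation. Then $V_\kappa=W_\kappa^{N'}$ is an irreducible representation of $L(\CC)$, with dual $(W_\kappa^\vee)^{\ol N'}$. Put
\[
\kappa^\sharp=(\kappa_1-b,\dots,\kappa_a-b,\ \kappa_{a+1}+a,\dots,\kappa_n+a).
\]
A cuspidal representation $\pi$ is \emph{anti-holomorphic of weight $\kappa$} if $\Pi=\pi^\vee$ contains holomorphic forms of $K_\infty$-type $W_\kappa$. Our representations are unramified on the central factor $\QQ_p^\times$. We twist them by a power of the norm of the similitude so that the central factor $\CC^\times$ acts trivially. This changes no $L$-function, and it makes the representation $\pi^\flat$ of \cite{Mar24} equal to $\Pi$.

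\subsection{The doubled group.}
Let $G_1=G$. Let $G_2$ be the same group for the negated form, so that $Q,P,\p^\pm$ are replaced by $\ol Q,\ol P,\p^\mp$. Let $G_4\supset U_4$ be the groups of $V\oplus(-V)$, and put $G_3=(G_1\times G_2)\cap G_4$.

At each $w$ and each $\sigma$, order the coordinates of $(v',v'')\in V\oplus V$ as
\begin{equation}\label{eq:order}
(v'_a,\ v''_b\mid v''_a,\ v'_b).
\end{equation}
Let $Q_4=M_4N_{Q_4}$ be block upper triangular of type $(n,n)$. Its radical contains $N_Q\times\ol N_Q$. The pair $(\diag(A_1,D_1),\diag(A_2,D_2))\in M\times M$ becomes $\diag(m_1,m_2)\in M_4$, where
\begin{equation}\label{eq:levi}
m_1=\diag(A_1,D_2),\qquad m_2=\diag(A_2,D_1).
\end{equation}
We identify $X\in\p_4^+=M_n(\CC)$ with the function $\beta\mapsto\tr(\beta X)$. Polynomials in a matrix $\beta$ thus act on forms on $G_4$. The frame at the base point is scaled so that the elementary matrices act as the operators $\mu^+_{ij}/2\pi i$ of \cite[Section 2.4]{EL}.

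\subsection{Hecke characters.}
The symbol $\chi$ stands for a unitary Hecke character of $\KK$ of conductor dividing $p^\infty\mathfrak f$, together with an integer $k\ge n$ such that $\chi_\sigma(z)=(|z|/z)^{k+2\nu_\sigma}$ with $\nu_\sigma\in\ZZ$. Put
\[
\xi=\chi|\cdot|_\KK^{-s-n/2},\qquad s_0=(k-n)/2.
\]
At $s=s_0$, the character $\xi$ is algebraic. Its $p$-adic avatar $\wt\chi$ is a character of the ray class group $X_p$ of conductor $p^\infty\mathfrak f$, and it agrees with $\xi$ on ideles prime to $p\infty$. Write $\chi_1=\chi_w$ and $\chi_2=\chi_{\ol w}^{-1}$, and likewise for $\xi$ and $\wt\chi$. On $\OO_w^\times$,
\begin{equation}\label{eq:avatar}
\wt\chi_1=\chi_1\prod_{\sigma\mid w}\sigma^{-k-\nu_\sigma},\qquad
\wt\chi_2=\chi_2\prod_{\sigma\mid w}\sigma^{-\nu_\sigma}.
\end{equation}
The pair $(\chi,\kappa)$ is \emph{critical} if, for every $\sigma$,
\begin{equation}\label{eq:critical}
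\kappa_a\ge-\nu\quad\text{and}\quad\kappa_{a+1}\le-k-\nu,
\end{equation}
where a condition on a missing index is empty. In that case $\kappa^\sharp$ is dominant for $\GL_n$.

\section{Modular forms at ordinary CM points.}\label{sec:geom}

Let $\CM_i$ be the set of $R$-valued CM points of the Igusa tower of $G_i$, taken over all tame levels and with Galois group $\ZZ_p^\times\times M_i(\ZZ_p)$. Here $M_1=M_2=M$ and $M_3=M\times M$. Such a point gives a complex abelian variety with a level structure modulo $N_{Q_i}(\ZZ_p)$ and a basis of differentials. A smooth form $f$ of algebraic weight that is fixed by $N_{Q_i}(\ZZ_p)$ is a function of these data. It therefore defines a function $f^\natural:\CM_i\to\CC_p$. We write $\|\cdot\|$ for the $p$-adic supremum norm.

Let $P_\sgl\subset G_4$ be the stabilizer of the diagonal $V^d$. Choose a rational basis of $V\oplus V$ that generates the lattice at $p$, puts the form in standard hyperbolic shape, and ends with a basis of $V^d$. Let $\gamma_p\in U_4(\ZZ_p)$ carry it to the basis \eqref{eq:order}. Each $m$ in the Levi subgroup of $P_\sgl(\AA_f^p)$ defines a cusp of the Igusa tower of $G_4$.

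We quote the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item The space $\VV_i$ of $p$-adic modular forms over $\CC_p$ embeds isometrically in the bounded functions on $\CM_i$, since each point of the smooth special fiber has a canonical lift. If $f\ne0$ is holomorphic, then $f^\natural$ is a nonzero element of $\VV_i$. See \cite[Section 8.1]{Hid04} and \cite[Sections 2.9, 3.2]{EHLS}.

\item The map $\natural$ commutes with $G_i(\AA_f^p)$. An element of the Galois group of the tower acts by simultaneous translation at $p$ and at infinity. The map $\natural$ also commutes with restriction to $G_3$, and $\CM_3$ consists of the pairs in $\CM_1\times\CM_2$ with the same similitude class. See \cite[Section 2.1.11]{HLS} and \cite[Sections 2.9, 3]{EHLS}.

\item Let $t$ be a central element of $L(\QQ_p)$ whose entries are powers of $p$ with non-increasing exponents. On forms fixed by $N_0$ and $N'(\CC)$ put
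\[
u_t=\delta_Q(t)\sum_{x\in N_0/tN_0t^{-1}}x\,t_p\,t_\infty ,
\]
where $t_p$ and $t_\infty$ are the actions of $t$ at $p$ and at infinity. Under $\natural$, this operator is given by a correspondence on $\CM_1/N_0'$. It preserves $\VV_1^{N'_0}$ and has norm at most one there. The same holds on $G_2$ with $t^{-1}$. See \cite[Section 8.3.1]{Hid04} and \cite[Section 2.9.5]{EHLS}.

\item Let $E$ be holomorphic on $G_4$. The $q$-expansion $\sum a(\beta)q^\beta$ of $E^\natural$ at $m$ is the Fourier expansion of $E$ at $m\gamma_p$ \cite{Lan12}. For a polynomial $\mathcal Q$, the function $(\mathcal QE)^\natural$ lies in $\VV_4$ and has $q$-expansion $\sum\mathcal Q(\beta)a(\beta)q^\beta$. This is the comparison of the Maass--Shimura and $p$-adic differential operators at ordinary CM points \cite[Sections 8--9]{Eis12}; see also \cite[Section 4]{Eis14}.

\item The norm of an element of $\VV_4$ is the supremum of the absolute values of its coefficients at all the cusps $m$ \cite[Section 8.4]{Hid04}.
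\end{enumerate}

\part{$P$-ordinary families.}\label{part:2}

\section{Structure at $p$ of ordinary representations.}

Fix an anti-holomorphic $P$-anti-ordinary representation $\pi$ of weight $\kappa$, tame level $K^p$ and type $\tau$. Here $\tau$ is an irreducible representation of $L_0$. As in \cite[Section 6.1]{Mar24}, we assume the following.

\begin{hypothesis}\label{hyp:sc}
The representation $\tau$ is the Schneider--Zink type of a supercuspidal representation of $L(\QQ_p)$.
\end{hypothesis}

By \cite[Theorem 1.3]{Pas05}, an irreducible representation of $L(\QQ_p)$ that contains a twist $\tau'$ of $\tau$ is then supercuspidal. It contains $\tau'$ once and determines it up to isomorphism. Throughout, twists are by characters of the determinants of the blocks.

Let $\Pi$ be an irreducible smooth representation of $U(\QQ_p)$ and let $\kappa'$ be a weight. On $V_{\kappa'}\otimes\Pi^{N_0}$, the operator $u_t$ is $\kappa'^\sharp(t)\sum_x xt$, acting on the second factor. Let $\Pi^\ord\subset\Pi^{N_0}$ be the sum of the joint generalized eigenspaces on which every $u_t$ has a $p$-adic unit as eigenvalue.

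\begin{proposition}\label{prop:jacquet}
Suppose that $\kappa'^\sharp$ is dominant and that $\Pi^\ord$ contains $\tau'^\vee$ for a twist $\tau'$ of $\tau$. There are an irreducible supercuspidal representation $\varsigma\supset\tau'$ of $L(\QQ_p)$ and a map $j:\Pi\to\varsigma^\vee$ with
\[
j(\Pi(q)v)=\delta_P^{1/2}(q)\,\varsigma^\vee(q)\,j(v)\qquad(q\in P(\QQ_p)).
\]
The map $j$ is bijective on $\Pi^\ord$ and zero on the other generalized eigenspaces. In particular, each $u_t$ is a scalar on $\Pi^\ord$, and $\tau'^\vee$ occurs there once.
\end{proposition}

\begin{proof}
Let $J$ be the normalized Jacquet module of $\Pi$ along $N$. The projection $\Pi^{N_0}\to J$ turns $u_t$ into $\kappa'^\sharp(t)\delta_P^{-1/2}(t)\,t$. By Jacquet's lemma, it is bijective on the part where the $u_t$ are invertible and zero on the rest; see \cite[Section 4.1]{Cas95} or \cite[Section 5]{Hid98}. So $\Pi^\ord$ is identified with a direct summand $J^\ord$ of $J$, and it suffices to show that $J^\ord$ is irreducible and supercuspidal.

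Some constituent $\varsigma^\vee$ of $J^\ord$ contains $\tau'^\vee$, hence is supercuspidal. By the geometric lemma \cite[Section 2]{BZ77}, the constituents of $J$ arise by permuting the blocks of $\varsigma^\vee$, with each permutation used at most once.

Define the slope of an irreducible representation of $\GL_m(\KK_w)$ with central character $\omega$ as $\ord_p\,\omega(p)/m$. A constituent of $J$ lies in $J^\ord$ exactly when the slope of each block is minus the average, over the indices $i$ in that block, of
\[
h_i=\sum_{\sigma\mid w}\Big(\kappa'^\sharp_{\sigma,i}+\frac{n+1}{2}-i\Big).
\]
The $h_i$ are strictly decreasing. Hence the blocks of $\varsigma^\vee$ have distinct slopes, and only the identity permutation contributes to $J^\ord$.
\end{proof}

For $x\in\tau'\subset\varsigma$ and $r$ large, let $u_{x,r}\in(\Pi^\vee)^{I_r}$ be the vector such that
\begin{equation}\label{eq:antiord}
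\brkt{v}{u_{x,r}}=\brkt{j(v)}{x}\qquad(v\in\Pi^{I_r}).
\end{equation}
These are the \emph{anti-ordinary vectors} of type $\tau'$. We will use nothing about them beyond \eqref{eq:antiord}.

\section{Hida families and test vectors.}

Let $Y_p$ be the quotient of $L_0$ given by the determinants of the blocks. We consider characters $\eps=\theta\psi$ of $Y_p$, with $\theta$ algebraic and $\psi$ of finite order, such that $\kappa_\eps=\kappa+\theta$ is a highest weight. Put $\tau_\eps=\tau\otimes\psi^{-1}$. We call $(\chi,\eps)$ critical if $(\chi,\kappa_\eps)$ is. Critical pairs exist: take $\chi=1$, $k$ even and a suitable $\theta$.

Fix an $L_0$-stable $R$-lattice $\rho\subset V_\kappa\otimes\tau^\vee$, with dual lattice $\rho^\vee$. For every $\eps$, we view $\rho$ as a lattice in $V_{\kappa_\eps}\otimes\tau_\eps^\vee$, on which $L_0$ acts by $\rho\otimes\eps$.

Let $M_\eps$ be the space of $K_\infty\times L_0$-maps from $W_{\kappa_\eps}\otimes\tau_\eps^\vee$ to the ordinary holomorphic forms on $G_1$ fixed by $K^p\ZZ_p^\times N_0$. Let $S_\eps$ be its cuspidal part. Define $M_\eps^\flat\supset S_\eps^\flat$ on $G_2$ using the dual representations.

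\begin{lemma}\label{lma:level}
If $L(p^{r})$ acts trivially on $\tau_\eps$, then $I_r$ fixes the forms in $M_\eps$. In particular, $M_\eps$ is finite-dimensional. The same holds for $M_\eps^\flat$.
\end{lemma}

\begin{proof}
Choose $t$ with distinct exponents on distinct blocks. If $f$ is such a form and $i$ is large, then $t_p^if$ is fixed by $L(p^r)\ol N(p^r)$. So $u_t^if$, a multiple of its average over $N_0$, is fixed by $I_r$. As $f$ is ordinary, it lies in the span of these $u_t^if$.
\end{proof}

By (G1) and (G2), restriction to $\rho$ followed by $\natural$ embeds $\SSS=\bigoplus_\eps S_\eps$ in $\Hom(\rho,\VV_1)$. This gives $\SSS$ a norm. We treat $\SSS^\flat=\bigoplus_\eps S^\flat_\eps$ in the same way.

Let $Z^\circ$ be the maximal pro-$p$ subgroup of the center of $L_0$, and put $\Lambda=R[[Z^\circ]]$. After dividing by the central character of $\rho$, the group $Z^\circ$ acts on $S_\eps$ through $\eps$. Let $\TT$ be the local component at $\pi$ of the $P$-ordinary Hecke algebra of \cite[Section 8.4]{Mar24}, with scalars extended to $R$. It is topologically generated by $Z^\circ$, the $u_t$ and the spherical Hecke operators.

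\begin{hypothesis}\label{hyp:hida}\hfill
\begin{enumerate}[label=(\roman*)]
\item (Independence of the weight.) The algebra $\TT$ acts on $\SSS$ through Hecke operators, with norm at most one. For each weight $\kappa'$ of the family, it acts faithfully on $\bigoplus_{\kappa_\eps=\kappa'}S_\eps$.
\item (Control.) The algebra $\TT$ is finite and free over $\Lambda$.
\item (Gorenstein.) The $\TT$-module $\Hom_\Lambda(\TT,\Lambda)$ is free of rank one. We fix a basis $\vartheta$.
\end{enumerate}
\end{hypothesis}

A \emph{classical point} is a cuspidal representation $\pi'$ such that $\TT$ acts nontrivially on the $\Pi'$-component $S_\eps[\Pi']$ for some $\eps$, where $\Pi'=\pi'^\vee$. We only need those with $\kappa_\eps^\sharp$ dominant. By Proposition \ref{prop:jacquet}, $\TT$ then acts on $S_\eps[\Pi']$ by a character $\lambda_{\pi'}$.

\begin{hypothesis}[Multiplicity one]\label{hyp:mult}
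Distinct classical points, viewed as spaces of cusp forms, have distinct characters $\lambda_{\pi'}$.
\end{hypothesis}

By \emph{test vectors} we mean linear forms $\varphi$ on $\SSS$ and $\varphi^\flat$ on $\SSS^\flat$ of norm at most one. The lattices $\wh I_\pi$ and $\wh I_{\pi^\flat}$ of \cite[Section 8.4]{Mar24} lie in the integral duals of the spaces of ordinary cusp forms, so their elements are test vectors.

\part{The family of Siegel Eisenstein series.}\label{part:3}

\section{Choice of Siegel sections.}

Let $I(\chi,s)$ be the space of smooth functions on $G_4(\AA)$ with $f(qg)=\xi(\det q|_{V^d})f(g)$ for $q\in P_\sgl(\AA)$. A local section is determined by its restriction to $U_4$. Fix a critical pair $(\chi,\eps)$ and vectors
\[
v=v_\infty\otimes y\in W_{\kappa_\eps}\otimes\tau_\eps^\vee,\qquad
v^\vee=v_\infty^\vee\otimes x\in W_{\kappa_\eps}^\vee\otimes\tau_\eps .
\]
The construction extends bilinearly to all $v$ and $v^\vee$. For an $n\times n$ matrix $\beta$ with invertible diagonal blocks $\beta_a$ and $\beta_b$, put
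\[
m(\beta)=\diag(\beta_a^{-1},\beta_b)\in M.
\]

\subsection{The section at $p$.}
Let $\Omega$ be the set of $\beta\in\GL_n(\OO_w)$ such that $m(\beta)\in N_0'L_0\ol N'_0$. For $\beta\in\Omega$, let $\ell(\beta)\in L_0$ be the middle factor. Define a Schwartz function supported on $\Omega$ by
\begin{equation}\label{eq:Phi}
\Phi(\beta)=\frac{\chi_2}{\chi_1}(\det\beta)\ \chi_2^{-1}(\det\beta_a)\ \chi_1(\det\beta_b)\ \brkt{\tau_\eps^\vee(\ell(\beta))^{-1}y}{x}.
\end{equation}
Put $\wh\Phi(X)=\int\Phi(\beta)\,\be(\tr\beta X)\,d\beta$. Here $\be$ is the standard additive character, of conductor $\OO_w$, and the measure is self-dual.

Let $Y$ be the $n\times2n$ matrix whose rows are the basis vectors $(e_i,e_i)$ of $V^d$, in the coordinates \eqref{eq:order}. For $g\in U_4(\QQ_p)$ set
\begin{equation}\label{eq:fp}
f_p(g)=\xi_2(\det g)\,\frac{\xi_1}{\xi_2}(\det h)\,\wh\Phi(X)\qquad\text{if } Yg=h\cdot(1\mid X),
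\end{equation}
and set $f_p(g)=0$ if the left half of $Yg$ is singular.

\subsection{The other places.}
At infinity, let $f_k$ be the section with $f_k(1)=1$ on which $M_4(\CC)$ acts by $\det(m_1)^{-\nu}\det(m_2)^{-k-\nu}$. Put $f_\infty=\mathcal Qf_k$, where
\begin{equation}\label{eq:Q}
\mathcal Q(\beta)=\det(\beta_a)^{\nu}\det(\beta_b)^{-k-\nu}\,\brkt{W_{\kappa_\eps}(m(\beta))^{-1}v_\infty}{v_\infty^\vee}.
\end{equation}
This is a polynomial by \eqref{eq:critical}. If $v_\infty$ is a highest weight vector and $v_\infty^\vee$ is its dual, it is the product of principal minors used in \cite[Section 2.4]{EL}.

At $S$, let $f_S$ be supported on the open orbit $P_\sgl\cdot(U\times1)$, with $f_S(g,1)$ the characteristic function of $K_S\cap U$. Put $I_S=\vol(K_S\cap U)$. At all remaining places, take the normalized spherical section.

\subsection{Restriction to $G_1\times G_2$.}
Let $f$ be the product of these sections and $E_f$ its Eisenstein series. Put $E^*=\Gamma_k\,d^S(s)\,E_f$, where
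\begin{align*}
\Gamma_k&=\Big(2^{n(n-1)}(-2\pi i)^{-nk}\pi^{n(n-1)/2}\prod_{i=0}^{n-1}\Gamma(k-i)\Big)^{[\KK^+:\QQ]},\\
d^S(s)&=\prod_{i=0}^{n-1}L^S\big(2s+n-i,\ \chi^{-1}|_{\AA_{\KK^+}^\times}\cdot\eta_{\KK/\KK^+}^i\big).
\end{align*}
The superscript $S$ removes the Euler factors at $S$, $p$ and $\infty$. On $G_3(\AA)$ define
\[
F(v,v^\vee)(g_1,g_2)=E^*(g_1,g_2)\,\xi(\det g_2)^{-1}.
\]

\begin{lemma}\label{lma:equiv}
The function $F(v,v^\vee)$ is fixed by $N_0\times\ol N_0$, by $(K^p\times K^p)\cap G_3$ and by the center of $G_4$. The map $F$ is equivariant for $(K_\infty\times L_0)^2$.
\end{lemma}

\begin{proof}
The claims on $K^p$ and the center follow from $f(g,g)=\xi(\det g)f(1)$ and the choice of sections away from $p\infty$. By \eqref{eq:fp}, an element of $N_{Q_4}$ with block $X$ multiplies $\Phi$ by $\be(\tr\beta X)$. So $N_{Q_4}(\ZZ_p)$ fixes $f_p$.

An element $\diag(m_1,m_2)$ of $M_4(\ZZ_p)$, respectively $M_4(\CC)$, replaces $\Phi$, respectively $\mathcal Q$, by
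\[
\chi_1(\det m_1)\chi_2(\det m_2)\,\Phi(m_2^{-1}\beta m_1),\qquad
\det(m_1)^{-\nu}\det(m_2)^{-k-\nu}\,\mathcal Q(m_2^{-1}\beta m_1).
\]
Take the element \eqref{eq:levi} attached to $(g_1,g_2)\in M\times M$. Then $m(\beta)$ becomes $g_1^{-1}m(\beta)g_2$, and in both cases the characters multiply to $\xi(\det g_2)$. This gives the remaining claims.
\end{proof}

The Shimura variety of $G_3$ is a union of components of that of $G_1\times G_2$. We extend $F$ by zero to the other components, with trivial action of the central factors $\ZZ_p^\times$ and $\CC^\times$ in each variable. It then has tame level $K^p\times K^p$.

\section{Zeta integrals.}\label{sec:zeta}

\subsection{The integral at $p$.}
We use the functional equation of Godement and Jacquet \cite[Theorems 3.3, 3.4]{GJ72}. Let $\varrho$ be a representation of $\GL_m(\KK_w)$ induced from irreducible representations $\varrho_i$ of the blocks of a Levi subgroup. For a coefficient $c$ of $\varrho$ and a Schwartz function $\Psi$,
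\begin{equation}\label{eq:GJ}
\int\wh\Psi(X)c(X^{-1})|\det X|^{s+\frac m2}d^\times X
=\gamma(\tfrac12-s,\varrho,\be)\int\Psi(X)c(X)|\det X|^{-s+\frac m2}d^\times X,
\end{equation}
and $\gamma(\cdot,\varrho,\be)=\prod_i\gamma(\cdot,\varrho_i,\be)$.

Let $\Pi$, $\varsigma$ and $j$ be as in Proposition \ref{prop:jacquet}, with $\tau'=\tau_\eps$, and put $\pi'_p=\Pi^\vee$. Let $\pi_a\boxtimes\pi_b$ be the representation of $M(\QQ_p)$ induced from $\varsigma$. Define
\begin{equation}\label{eq:Lp}
L_p(s+\tfrac12,\pi',\chi)=\prod_{w\in\Sigma_p}
\frac{\gamma(\frac12-s,\pi_a\otimes\chi_1,\be)}{\gamma(\frac12+s,\pi_b\otimes\chi_2,\be^{-1})}.
\end{equation}
Written in terms of $L$- and $\epsilon$-factors, this is the modified Euler factor of \cite[Section 10.1]{Mar24}. The reciprocal of the denominator is $\gamma(\frac12-s,\pi_b^\vee\otimes\chi_2^{-1},\be)$.

\begin{theorem}\label{thm:local}
Suppose that $\brkt yx=1$ and that $I_r\times1$ fixes $f_p$. Let $u=u_{x,r}$, and let $u^\flat\in\Pi$ be any vector fixed by $\ol I_r$. For $\operatorname{Re}s$ large,
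\[
Z_p:=\int_{U(\QQ_p)}f_p(g,1)\brkt{u^\flat}{\pi'_p(g)u}\,dg
=\frac{v_P}{\dim\tau}\,L_p(s+\tfrac12,\pi',\chi)\,\brkt{u^\flat}{u}.
\]
\end{theorem}

\begin{proof}
Write $g=\left(\begin{smallmatrix}1&0\\C&1\end{smallmatrix}\right)m\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ with $m=\diag(A,D)$. Then $dg=v_Q\,\delta_Q(m)\,dC\,dm\,dB$, where $\delta_Q(m)=|\det A|^b|\det D|^{-a}$ and $v_Q$ is \eqref{eq:vP} for $P=Q$. We have
\[
Y\cdot(g,1)=\left(\begin{array}{cc|cc}A&0&1&AB\\CA&1&0&CAB+D\end{array}\right)
=\begin{pmatrix}A&0\\CA&1\end{pmatrix}
\left(\begin{array}{cc|cc}1&0&A^{-1}&B\\0&1&-C&D\end{array}\right),
\]
and therefore
\begin{equation}\label{eq:gauss}
f_p(g,1)=\xi_1(\det A)\,\xi_2(\det D)\ \wh\Phi\begin{pmatrix}A^{-1}&B\\-C&D\end{pmatrix}.
\end{equation}

By \eqref{eq:antiord}, $\brkt{u^\flat}{\pi'_p(g)u}$ is the average over $gI_r$ of $\brkt{j(\Pi(g^{-1})u^\flat)}{x}$. Since $f_p(g,1)$ is right $I_r$-invariant,
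\[
Z_p=\int f_p(g,1)\,\brkt{j(\Pi(g^{-1})u^\flat)}{x}\,dg.
\]
This converges absolutely for $\operatorname{Re}s$ large. Indeed, $A^{-1},B,C,D$ are bounded on the support of \eqref{eq:gauss}, and the second factor has moderate growth.

The second factor is independent of $B$, because $j$ is $N$-invariant. Integrating $\wh\Phi$ over $B$ restricts $\Phi$ to block upper triangular matrices. There $\Phi$ is the product of the characteristic function of integral upper right blocks with $\Phi_M(\beta_a,\beta_b)=\Phi(\diag(\beta_a,\beta_b))$. Hence
\[
\int\wh\Phi\begin{pmatrix}X&B\\-C&D\end{pmatrix}dB=
\begin{cases}\wh\Phi_M(X,D)&\text{if $C$ is integral,}\\0&\text{otherwise.}\end{cases}
\]
For integral $C$, the lower unipotent factor fixes $u^\flat$. Put $c(m)=\delta_Q^{-1/2}(m)\brkt{j(\Pi(m)u^\flat)}{x}$ and $X=A^{-1}$. We obtain
\[
Z_p=v_Q\iint\wh\Phi_M(X,D)\,\frac{\chi_2(\det D)}{\chi_1(\det X)}\,c\big(\diag(X,D^{-1})\big)\,
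|\det X|^{s+\frac a2}|\det D|^{s+\frac b2}\,d^\times X\,d^\times D.
\]

Average $c$ on the left over a small open subgroup of $M_0$. This produces a coefficient of $\pi_a^\vee\boxtimes\pi_b^\vee$, and it changes neither side of \eqref{eq:GJ} for $\Psi=\Phi_M$. So we may apply \eqref{eq:GJ} in $X$ and in $D$. The characters cancel those in \eqref{eq:Phi}, leaving
\[
Z_p=v_Q\,L_p(s+\tfrac12,\pi',\chi)\int_{N'_0L_0\ol N'_0}\brkt{\tau_\eps^\vee(\ell)^{-1}y}{x}\,c(m)\,dm,
\]
where $\ell$ is the middle factor of $m$. On this set $c(m)=\brkt{\varsigma^\vee(\ell)j(u^\flat)}{x}$, and its volume is $v_P/v_Q$. By Schur orthogonality, the integral is $(v_P/v_Q)\brkt{j(u^\flat)}{x}/\dim\tau$.

Finally, $u^\flat$ is fixed by $L(p^r)\ol N(p^r)$, so its averages over $I_r$ and over $N_0$ agree. Thus $\brkt{u^\flat}{u}=\brkt{j(u^\flat)}{x}$.
\end{proof}

\subsection{The global integral.}
Give $U(\AA)$ a product measure, with the archimedean factor of \cite{EL} and volume one on hyperspecial subgroups outside $S$. Extend it to $G(\AA)$ by giving volume one to the similitudes of $K^p\ZZ_p^\times$. Let $\brkt\cdot\cdot$ be the resulting bilinear Petersson pairing. The basic identity of the doubling method \cite[Part A]{GPSR87}, \cite[Section 4.1]{EHLS} says that, for cusp forms $\phi\in\pi'$ and $\phi^\flat$ and for $\operatorname{Re}s$ large,
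\begin{equation}\label{eq:doubling}
\brkt{F(v,v^\vee)}{\phi\otimes\phi^\flat}=\Gamma_k\,d^S(s)\int_{U(\AA)}f(g,1)\brkt{\phi^\flat}{\pi'(g)\phi}\,dg.
\end{equation}

From now on, $v_0=v_\infty\otimes y$ and $v_0^\vee=v_\infty^\vee\otimes x$ denote a choice with $v_\infty$ of highest weight, $v_\infty^\vee$ its dual, and $\brkt yx=1$. Let $\pi'$ be a classical point with $S_\eps[\Pi']\ne0$. Let $\phi\in\pi'$ and $\phi^\flat\in\Pi'$ be fixed by $K^p$, with components $v_\infty^\vee$ and $v_\infty$ at infinity, and with components at $p$ as in Theorem \ref{thm:local}.

The integral in \eqref{eq:doubling} then factors. The unramified places give $L^S(s+\frac12,\pi',\chi)/d^S(s)$ by \cite{GPSR87,Li92}, in the normalization of \cite[Section 4.2.1]{EHLS}. The places in $S$ give $I_S$. At $s_0$, the archimedean integral times $\Gamma_k$ is the nonzero number
\[
L_\infty(s_0+\tfrac12,\chi,\kappa_\eps)=A(\pi'_\infty,\chi_\infty)\,E_\infty(s_0+\tfrac12,\pi',\chi)
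\]
computed in \cite[Theorem 1.3.1]{EL}, which is the factor used in \cite[Section 10.2]{Mar24}. By continuation to $s=s_0$, and omitting the arguments,
\begin{equation}\label{eq:global}
\brkt{F(v_0,v_0^\vee)}{\phi\otimes\phi^\flat}=\frac{v_P}{\dim\tau}\,\brkt{\phi^\flat}{\phi}\,L_p\,L_\infty\,I_S\,L^S.
\end{equation}
The left side is regular at $s_0$ by Proposition \ref{prop:fourier} below, hence so is the product $L_pL^S$.

\section{The Eisenstein measure.}

Call a function $g$ on the critical pairs \emph{a measure} if there is $\mu\in R[[X_p\times Y_p]]$ with $g(\chi,\eps)=\mu(\wt\chi,\eps)$. The finite order twists of a single critical pair span a dense subspace of the continuous $\CC_p$-valued functions on $X_p\times Y_p$. So $\mu$ is unique, and it exists if and only if
\begin{equation}\label{eq:kummer}
\Big|\sum_ib_i\,g(\chi_i,\eps_i)\Big|_p\le\Big\|\sum_ib_i\,\wt\chi_i\eps_i\Big\|
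\end{equation}
for all finite sums with $b_i\in\CC_p$. These are the Kummer congruences of \cite[Section 4.0]{Kat78}. A product of measures is a measure.

\subsection{Fourier coefficients.}
Let $w_0\,n(X)$ parametrize the big cell in the rational basis of Section \ref{sec:geom}. By \eqref{eq:fp}, $f_p(w_0\,n(X)\gamma_p)$ is a root of unity times $\wh\Phi(X)$. At $s_0$, the section $f_k$ defines a nonzero constant function on the tube domain. Let $\bc(\chi)$ be the product of this root of unity and this constant. It records the changes of basis at $p$ and at infinity, and it depends only on $\chi$.

\begin{proposition}\label{prop:fourier}
The series $E^*$ is regular at $s_0$, where it is $\mathcal Q$ applied to a holomorphic form of scalar weight. For $v\in\rho$, $v^\vee\in\rho^\vee$ and $z\in\CM_4$, the function $\bc(\chi)^{-1}E^{*\natural}(z)$ is a measure.
\end{proposition}

\begin{proof}
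At $S$, the compact space $P_\sgl\backslash G_4$ is covered by translates of the big cell. So $f_S$ is a finite sum of right translates of sections supported on the big cell, by a partition independent of $\chi$ and $s$. By (G2), we may replace $f_S$ by one of these sections.

First take $f_k$ in place of $f_\infty$, and expand at $m\gamma_p$. Only the big cell contributes, because of the support of $f_p$. So the coefficient of a Hermitian matrix $\beta$ is a product of local integrals $\int f(w_0n(X)m\gamma_p)\be(-\tr\beta X)\,dX$ and a fixed element of $R$ coming from the measures \cite[Section 18]{Shi97}, \cite[Section 3.1]{Eis14}.

At $p$, Fourier inversion gives $\Phi(\beta)$, up to the constant in $\bc(\chi)$. Thus only $\beta\in\Omega$ occur, and these are nonsingular. For such $\beta$:
\begin{itemize}
\item The archimedean integral is entire. At $s_0$ it vanishes unless $\beta$ is totally positive, and then it is $\Gamma_k^{-1}\prod_\sigma\sigma(\det\beta)^{k-n}q^\beta$, up to the constant in $\bc(\chi)$ \cite{Shi82}, \cite[(7.12)]{Shi83}.
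\item The product of the unramified integrals with $d^S(s)$ is a finite sum $\sum_ic_i\,\xi(a_i)$. Here the $c_i\in R$ and the ideles $a_i$, prime to $p\infty$, are independent of $\chi$ and $s$ \cite[Proposition 19.2]{Shi97}.
\item At $S$, the integrand has compact support. On small cosets, independent of $\chi$ and $s$, it is either zero or a root of unity times $\xi(a)$ for a fixed $a$. So the integral is a sum of the same kind.
\end{itemize}
By approximation, these expansions determine the series. Hence it has no pole at $s_0$ and is a holomorphic form there.

Now apply $\mathcal Q$ and use (G4). For $v\in\rho$ and $v^\vee\in\rho^\vee$, we may replace $m(\beta)$ by $\ell(\beta)$ in \eqref{eq:Q}. By \eqref{eq:avatar} and \eqref{eq:Phi}, for $\beta\in\Omega$,
\[
\Phi(\beta)\mathcal Q(\beta)\prod_\sigma\sigma(\det\beta)^k
=\frac{\wt\chi_2}{\wt\chi_1}(\det\beta)\,\frac{\wt\chi_1(\det\beta_b)}{\wt\chi_2(\det\beta_a)}\,
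\eps(\ell(\beta))^{-1}\brkt{\rho(\ell(\beta))^{-1}v}{v^\vee}.
\]
This is a Dirac measure times an element of $R$, and $\det\beta$ is a $p$-adic unit. So every coefficient of $\bc(\chi)^{-1}E^{*\natural}$ is a measure. Now \eqref{eq:kummer} follows from (G5).
\end{proof}

\subsection{The twist by $\chi$.}
From now on $s=s_0$. Let $\Delta_i$ be the holomorphic form $\xi\circ\det$ on $G_i$.

\begin{lemma}\label{lma:twist}
For $z_2,z_2'\in\CM_2$, the ratio $\Delta_2^\natural(z_2)/\Delta_2^\natural(z_2')$ is a measure.
\end{lemma}

\begin{proof}
The $q$-expansion of $\Delta_4$ at $m$ is the constant $\wt\chi(\det m)$, up to a factor independent of $m$. Apply (G5) to $\Delta_4$ and to its inverse. It follows that $\Delta_4^\natural(z)/\Delta_4^\natural(z')$ is a measure for all $z,z'\in\CM_4$.

The group $G(\AA_f^p)\times\ZZ_p^\times$ is transitive on similitude classes. So we can find $z_1\in\CM_1$ and $g$ in this group such that $z=(z_1,z_2)$ and $z'=(z_1g,z_2')$ lie in $\CM_3$. The ratio in the lemma is then $\wt\chi(\det g)\Delta_4^\natural(z)/\Delta_4^\natural(z')$.
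\end{proof}

Fix $z^\circ\in\CM_2$ and put
\begin{equation}\label{eq:period chi}
\bp(\chi)=\Delta_2^\natural(z^\circ)/\bc(\chi),\qquad \bF_{\chi,\eps}=\bp(\chi)F.
\end{equation}
The numerator of $\bp(\chi)$ compares the complex and $p$-adic periods at $z^\circ$. Dividing $\Delta_2$ by it makes $\Delta_2$ a unit on the Igusa tower. We regard $\bF^\natural_{\chi,\eps}$ as a function on $\rho\times\rho^\vee\times\CM_1\times\CM_2$. By Proposition \ref{prop:fourier} and Lemma \ref{lma:twist}, its value at each point is a measure.

\subsection{The ordinary projection.}
Let $\NN_d$ be the space of forms of moderate growth on $G_1\times G_2$ that have the weight, type and level of $\bF_{\chi,\eps}$ and are killed by all products of $d+1$ lowering operators. Put $\NN_{-1}=0$. Applying $d$ lowering operators embeds $\NN_d/\NN_{d-1}$ in a finite sum of spaces of holomorphic forms. So $\NN_d$ is finite-dimensional. It contains $\bF_{\chi,\eps}$ when $d\ge\deg\mathcal Q$.

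Let $e$ be the projection of $\NN_d$ onto the joint generalized eigenspaces where all the operators $u_t\otimes1$ and $1\otimes u_{t^{-1}}$ have unit eigenvalues.

\begin{proposition}\label{prop:hol}
We have $e\bF_{\chi,\eps}\in M_\eps\otimes M_\eps^\flat$. For all finite sums over critical pairs,
\begin{equation}\label{eq:kummer e}
\Big\|\sum_ib_i\,(e\bF_{\chi_i,\eps_i})^\natural\Big\|\le\Big\|\sum_ib_i\,\wt\chi_i\eps_i\Big\|.
\end{equation}
\end{proposition}

\begin{proof}
Take $t=\diag(p1_a,1_b)$ at every $w$, and put $u=u_t\otimes u_{t^{-1}}$. Conjugation by $(t,t^{-1})$ multiplies each lowering operator $X$ by $p^{-1}$, so
\[
Xu=p\,uX.
\]
By (G1), and (G3) for the parabolic $Q$, the eigenvalues of $u$ on holomorphic forms lie in $R$. Hence its eigenvalues on $\NN_d/\NN_{d-1}$ lie in $p^dR$. This shows that $e\NN_d\subset\NN_0$, which together with Lemma \ref{lma:equiv} is the first claim.

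Without $e$, the inequality holds because the values of $\bF^\natural$ are measures. Each $\bF^\natural_{\chi_i,\eps_i}$ is a $p$-adic modular form in each variable. Their translates under the operators at $p$ span a finite-dimensional space, on which these operators have norm at most one by (G3). On that space $e$ is a product of limits $\lim_N u'^{\,N!}$ of such operators $u'$, so it too has norm at most one.
\end{proof}

\subsection{Cuspidality.}

\begin{proposition}\label{prop:cusp}
We have $e\bF_{\chi,\eps}\in S_\eps\otimes S_\eps^\flat$ for every critical pair.
\end{proposition}

\begin{proof}
Fix $\eps$, an integer $r$ as in Lemma \ref{lma:level}, and one place $w\in\Sigma_p$. Put $O=1+p^r\OO_w$.

\emph{Suppose first that $\chi_1$ and $\chi_2$ are both nontrivial on $O$.} For an isotropic line $l\subset V$, let $P_l\subset U$ be its stabilizer, $N_l$ the unipotent radical, and $C_l\subset N_l$ the group of transvections along $l$. The radical of every maximal parabolic subgroup contains some $C_l$ in its center. So it suffices to show that constant terms along the groups $C_l$ vanish. We view $O$ as a central subgroup of $P_l/N_l$, acting on $l\otimes\KK_w$.

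Let $N_{l,4}\supset N_l$ be the radical of the stabilizer of $l\oplus0$ in $U_4$. Its center is $C_l$. The constant term along $C_l$ of a holomorphic form of scalar weight is $N_{l,4}(\AA)$-invariant, because a holomorphic function on a compact complex torus is constant. By Proposition \ref{prop:fourier}, the constant terms of $E^*$ along $C_l$ and $N_{l,4}$ therefore agree.

For $\operatorname{Re}s$ large, the constant term along $N_{l,4}$ factors through a Jacquet module of the local component of $I(\chi,s)$ at $w$. The supercuspidal support of that component consists of unramified twists of $\chi_1$ and $\chi_2$. So $O$ acts on the Jacquet module through $\chi_1$ and $\chi_2$, and the constant term has mean zero under left translation by $O$. By continuation this holds at $s_0$.

These properties hold for all $l$ and are preserved by right translations. Hence the constant term $H$ of $e\bF_{\chi,\eps}$ along $C_l$, in the first variable, is left $N_l(\AA)$-invariant and has mean zero under $O$.

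On the other hand, $H$ is right invariant under $U(p^r)$ by Lemma \ref{lma:level}. Each $o\in O$ has a representative in $P_l\cap U(p^r)$. Write the component at $p$ of the variable as $q\gamma$, with $q\in P_l(\QQ_p)$ and $\gamma\in U_0$. Then
\[
H(oq\gamma)=H(qo\gamma)=H(q\gamma\cdot\gamma^{-1}o\gamma)=H(q\gamma).
\]
So $H$ equals its mean under $O$, which is zero. The second variable is treated in the same way, with the characters $\chi_2^{-1}$ and $\chi_1^{-1}$.

\emph{Now let $\chi$ be arbitrary.} Let $\Gamma\cong\ZZ_p$ be the cyclotomic quotient of $X_p$. Let $\lambda$ be a linear form on the finite-dimensional space $M_\eps\otimes M_\eps^\flat$ that kills $S_\eps\otimes S_\eps^\flat$. By \eqref{eq:kummer e}, there is a bounded measure $\mu$ on $\Gamma$ with $\mu(\alpha)=\lambda(e\bF_{\chi\alpha,\eps})$ for all characters $\alpha$ of finite order.

By the first case, $\mu(\alpha)=0$ when $\alpha$ has large order. So $\mu$ is invariant under $p^m\Gamma$ for some $m$, and $\mu(c+p^{m+i}\Gamma)=p^{-i}\mu(c+p^m\Gamma)$ for all $c$ and $i$. Since $\mu$ is bounded, it is zero. Taking $\alpha=1$ completes the proof.
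\end{proof}

\part{The $p$-adic $L$-function.}\label{part:4}

\section{Periods and the main theorem.}

\subsection{Specialization of test vectors.}
Let $\pi'$ be a classical point. Put $\lambda=\lambda_{\pi'}$, $\omega=\lambda|_{Z^\circ}$ and $\TT_\omega=\TT\otimes_{\Lambda,\omega}R$. We write $\eps\mid\omega$ if $\eps$ restricts to $\omega$ on $Z^\circ$. There are finitely many such $\eps$, and for all of them $\kappa_\eps$ is the weight of $\pi'$.

The form $\vartheta$ gives a perfect pairing on $\TT_\omega$. Let $\eta_\lambda\in\TT_\omega$ be the element with
\[
\vartheta(\eta_\lambda T)=\lambda(T)\qquad(T\in\TT_\omega),
\]
and put $c_\lambda=\lambda(\eta_\lambda)$. Then $T\eta_\lambda=\lambda(T)\eta_\lambda$, and $\eta_\lambda$ generates the $\lambda$-eigenspace of $\TT_\omega$. By Hypothesis \ref{hyp:mult}, it acts on each $S_\eps$ with $\eps\mid\omega$ as $c_\lambda\pr$, where $\pr$ is the projection onto $S_\eps[\Pi']$.

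As in \cite[Section 8.4]{Mar24}, a test vector is specialized at $\pi'$ by multiplying it by this generator. Thus $\varphi$ and $\varphi^\flat$ specialize to $c_\lambda\varphi\circ\pr$ and $c_\lambda\varphi^\flat\circ\pr^\flat$, where $\pr^\flat$ projects onto $S_\eps^\flat[\pi']$.

By Proposition \ref{prop:jacquet}, for $r$ large there is a unique $\phi_\eps\in v_\infty^\vee\otimes u_{x,r}\otimes(\pi'^{\,p}_f)^{K^p}$ such that
\begin{equation}\label{eq:special}
c_\lambda\,\varphi(\pr\mathbf f)=\frac{\dim\tau}{\vol(I_r^0)}\,\brkt{\mathbf f(v_0)}{\phi_\eps}\qquad(\mathbf f\in S_\eps).
\end{equation}
If $S_\eps[\Pi']=0$, we set $\phi_\eps=0$. The right side is the normalized Serre pairing of $\tau$-valued forms, written in terms of highest weight components. Define $\phi_\eps^\flat\in\Pi'$ from $\varphi^\flat$ in the same way. The \emph{period} is
\begin{equation}\label{eq:period}
\mathcal P(\pi',\chi)=\bp(\chi)\sum_{\eps\mid\omega}\frac{\dim\tau\cdot\brkt{\phi_\eps^\flat}{\phi_\eps}}{\vol(I_r^0\cap\ol I{}_r^0)}.
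\end{equation}
The sum is the pairing on the space of all twists of $\tau$. Only one term can be nonzero, unless $\tau$ is isomorphic to a nontrivial twist of itself.

The period does not depend on $r$. Indeed, $\phi_\eps/\vol(I_r^0)$ at level $r$ is the average over $\ol N(p^r)$ of the same vector at any higher level, and $\ol N(p^r)$ fixes $\phi_\eps^\flat$. The same holds with the two vectors exchanged, and \eqref{eq:vP} gives the claim.

In \cite[Section 12.2]{Mar24}, $\Omega_{\pi',\chi}(\varphi,\varphi^\flat)$ is this normalized pairing divided by $Q[\pi',\chi]=c(\pi',\chi)Q_{\pi',\chi}$, and $P_{\pi',\chi}=Q_{\pi',\chi}^{-1}$. So, by definition,
\[
\mathcal P(\pi',\chi)=c(\pi',\chi)\,\Omega_{\pi',\chi}(\varphi,\varphi^\flat)/P_{\pi',\chi}.
\]

\subsection{The main theorem.}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:sc}, \ref{hyp:hida} and \ref{hyp:mult}, and let $\varphi,\varphi^\flat$ be test vectors. There is a unique
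\[
\LL\in R[[X_p]]\wh\otimes\TT=R[[X_p\times Z^\circ]]\otimes_\Lambda\TT
\]
with the following property. For every classical point $\pi'$, of weight $\kappa'$, and every $\chi$ such that $(\chi,\kappa')$ is critical,
\[
(\wt\chi\otimes\lambda_{\pi'})(\LL)=\mathcal P(\pi',\chi)\,
L_p\big(\tfrac{k-n+1}{2},\pi',\chi\big)\,
L_\infty\big(\tfrac{k-n+1}{2},\chi,\kappa'\big)\,I_S\,
L^S\big(\tfrac{k-n+1}{2},\pi',\chi\big).
\]
\end{theorem}

\begin{proof}
\emph{Construction.} For $T\in\TT$ and $H\in\SSS\otimes\SSS^\flat$, we have $|(\varphi T\otimes\varphi^\flat)(H)|_p\le\|H^\natural\|$. To see this, apply $\varphi T$ with the second variable fixed, and then apply $\varphi^\flat$. By Proposition \ref{prop:cusp} and \eqref{eq:kummer e}, there is $\mu_T\in R[[X_p\times Y_p]]$ with
\[
\mu_T(\wt\chi,\eps)=(\varphi T\otimes\varphi^\flat)(e\bF_{\chi,\eps})
\]
for all critical pairs. The map $T\mapsto\mu_T$ is $\Lambda$-linear, since $\Lambda$ acts on $S_\eps$ through $\eps$.

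The map $Z^\circ\to Y_p$ is a product of power maps. Its kernel and cokernel are finite, and $\iota=\#\mathrm{coker}/\#\ker$ is an integer. Send a function $h$ on $Z^\circ$ to the function $\ell\mapsto\iota\sum_{t\mapsto\ell}h(t)$ on $Y_p$. This takes a character $\omega$ to $\sum_{\eps\mid\omega}\eps$. Its transpose is a $\Lambda$-linear map
\[
\Tr:R[[X_p\times Y_p]]\to R[[X_p\times Z^\circ]].
\]

By Hypothesis \ref{hyp:hida} (ii) and (iii), there are unique elements $\LL_0\in R[[X_p]]\wh\otimes\TT$ and $\mathfrak d\in\TT$ such that
\[
\vartheta(T\LL_0)=\Tr\mu_T,\qquad\vartheta(T\mathfrak d)=\tr_{\TT/\Lambda}(T)\qquad(T\in\TT).
\]
We put $\LL=\mathfrak d\LL_0$.

\emph{Interpolation.} Specialize these identities at $(\wt\chi,\omega)$ and take $T=\eta_\lambda$. Multiplication by $\eta_\lambda$ on $\TT_\omega$ is the map $T\mapsto\lambda(T)\eta_\lambda$, whose trace is $c_\lambda$. So $\lambda(\mathfrak d)=c_\lambda$, and
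\[
(\wt\chi\otimes\lambda)(\LL)=\sum_{\eps\mid\omega}\big(c_\lambda\varphi\circ\pr\ \otimes\ c_\lambda\varphi^\flat\big)(e\bF_{\chi,\eps}).
\]

By \eqref{eq:doubling}, $F$ pairs to zero with $\phi\otimes\phi^\flat$ whenever $\phi\in\pi'$ and $\phi^\flat$ is orthogonal to $\pi'$. The same holds for $eF$, because $e$ is a polynomial in Hecke operators. Hence we may insert $\pr^\flat$ in the second factor.

Choose $r$ so that $I_r\times\ol I_r$ fixes $F$ for all $\eps\mid\omega$. By \eqref{eq:special}, the term for $\eps$ equals
\[
\bp(\chi)\Big(\frac{\dim\tau}{\vol(I_r^0)}\Big)^2\brkt{eF(v_0,v_0^\vee)}{\phi_\eps\otimes\phi_\eps^\flat}.
\]
By \eqref{eq:antiord}, pairing with $\phi_\eps\otimes\phi^\flat_\eps$ is an eigenfunctional, with unit eigenvalues, for the operators at $p$ of level $r$. So we may drop $e$. The formula now follows from \eqref{eq:global}, \eqref{eq:vP} and \eqref{eq:period}.

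\emph{Uniqueness.} Suppose that $\LL'$ vanishes at all the points in the theorem. Choose a weight $\kappa'$ of the family that has a critical $\chi$. The finite order twists of $\chi$ are also critical. So $\lambda_{\pi'}(\LL')=0$ in $R[[X_p]]$ for every classical point $\pi'$ of weight $\kappa'$.

The algebra $\TT$ acts on $\bigoplus_{\kappa_\eps=\kappa'}S_\eps$ faithfully by Hypothesis \ref{hyp:hida} (i), and diagonally by Proposition \ref{prop:jacquet}. Hence the image of $\LL'$ in $\TT$ under every character of $X_p$ is zero, and $\LL'=0$.
\end{proof}

\end{document}
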